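\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\mm}{\mathbf m}
\newcommand{\HH}{\mathbf H}
\newcommand{\YY}{\mathbf Y}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bvp}{\boldsymbol\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}

\title[Convergence of a SW-LW scheme for large MHD flows]{A Short Proof of Convergence for\\ Short Wave-Long Wave Interactions\\ in Large MHD Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35Q55, 76N10, 76W05}
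\keywords{Compressible MHD system, nonlinear Schr\"odinger equation, effective viscous flux}

\begin{document}

\begin{abstract}
Frid, Marroquin and Pan proved the convergence, for large data, of a scheme that couples the two-dimensional compressible MHD system to a nonlinear Schr\"odinger equation in approximate Lagrangian coordinates. We give a short proof of their theorem. Compactness of the density comes from one elementary inequality, which says that the effective viscous flux is almost orthogonal to the small scales of the density. The inequality is obtained by testing the momentum equation with the convolution of the density and a smooth compactly supported kernel. It needs neither Riesz transforms nor compensated compactness. The same inequality removes the artificial pressure for every $\gamma>1$. We also construct the approximate solutions, without a bootstrap argument and without $H^2$ theory for the Schr\"odinger equation.
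\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the convergence theorem of Frid, Marroquin and Pan \cite{FMP} for a model of aurora type phenomena. In that model a long wave, governed by the compressible magnetohydrodynamic (MHD) equations, carries a short wave, governed by a nonlinear Schr\"odinger (NLS) equation in the Lagrangian coordinates of the fluid. For large data vacuum may form and these coordinates may cease to exist. The model is therefore defined through an approximation scheme, whose limit is the system
\begin{equation}\label{limit}
\begin{aligned}
&\rho_t+\Div(\rho\uu)=0,\\
&(\rho\uu)_t+\Div(\rho\uu\otimes\uu)+\nabla p_\delta(\rho)=\Div\mathbb S(\uu)+\curl\HH\times\HH,\\
&\HH_t-\curl(\uu\times\HH)=\nu\Delta\HH,\qquad\Div\HH=0,\\
&i\psi_t+\Delta_y\psi=|\psi|^2\psi .
\end{aligned}
\end{equation}
It is posed on $Q=(0,T)\times\Omega$, where $\Omega\subset\R^2$ is a smooth bounded domain. The velocity $\uu$ and the magnetic field $\HH$ have three components and do not depend on $x_3$. Planar vectors are given a zero third component. The pressure and the stress are
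\[
p_\delta(\rho)=a\rho^\gamma+\delta\rho^\beta,\qquad
\mathbb S(\uu)=\lambda(\Div\uu)\,\mathrm{Id}+\mu(\nabla\uu+\nabla\uu^\top),
\]
where $\gamma>1$, $a,\mu,\nu>0$ and $\Lambda:=\lambda+2\mu>0$. The term $\delta\rho^\beta$ is an artificial pressure, and the physical system has $\delta=0$.

Couplings of this kind, motivated by Benney's theory \cite{Be}, were introduced by Dias and Frid \cite{DF} in one space dimension. Small smooth solutions in three dimensions were obtained by Frid, Pan and Zhang \cite{FPZ} and, with a magnetic field, by Frid, Jia and Pan \cite{FJP}.

For large data the main difficulty is the strong convergence of the density. In \cite{FMP}, as in the work of Hu and Wang \cite{HW}, it is handled by the method of Lions \cite{Li2} and Feireisl \cite{Fe,FNP}. One tests the momentum equation with a localization of $\nabla\Delta^{-1}\rho$ to gain integrability, and derives a limit equation with an unidentified pressure. One then tests that equation as well, and matches the two identities term by term using Calder\'on--Zygmund estimates and the div-curl lemma. The later treatments that we know either keep the commutators of Riesz transforms, as in \cite{FMN,LZ}, or use the weighted estimates of Bresch and Jabin \cite{BJ,CMZ}.

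We replace these steps by a single inequality. If $F$ is the effective viscous flux, $\zeta$ a cutoff, $\omega_\ell$ a mollifier and $\ve$ the artificial viscosity, then
\begin{equation}\label{key}
\Big|\iint_Q\zeta F\,(\rho-\omega_\ell*\rho)\Big|\le C\big(\ell^{1-2/\beta}+\ve^{1/2}\big).
\end{equation}
For fixed $\ell$ this is the gain of integrability. As $\ell\to0$ it is the weak continuity of $F$. The proof uses only the inequalities of H\"older, Young and Sobolev. The test function is $K*\rho$, where $K$ is supported in a ball of radius $\ell$ and $|\nabla K(z)|\le C|z|^{-2}$. In its material derivative, $\nabla K(z)$ is multiplied by $\uu(x)-\uu(x-z)$. This factor makes the singularity integrable, so no cancellation is needed.

Several ideas below are borrowed. The role of $F$ goes back to Hoff \cite{Ho} and Lions \cite{Li2}. Grouping the time derivative with the convective term, and closing the argument with $\rho\log\rho$, are due to Lions. Estimating a convolution commutator by increments of $\uu$ is the device of DiPerna and Lions \cite{DL}, and singular kernels paired with such increments are central in \cite{BJ}. The Galerkin scheme is adapted from \cite{FNP,HW,FMP}. We have not found \eqref{key}, or this route to the weak continuity of $F$, in the literature.

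\subsection{The regularized problem}

We recall the scheme of \cite{FMP}. Let $\eta_1,\eta_2,\dots$ be the normalized Dirichlet eigenfunctions of $\Omega$. Let $X_n=(\operatorname{span}\{\eta_1,\dots,\eta_n\})^3$, with orthogonal projection $P_n$, and put
\[
\uu^N=P_N\uu,\qquad C_N=N\max_{j\le N}\|\nabla\eta_j\|_{L^\infty}.
\]
The flow $\Phi(t,\cdot)$ of the planar part of $\uu^N$ is a diffeomorphism of $\overline\Omega$. Its inverse $y=\YY(t,x)$ is the approximate Lagrangian coordinate. The Jacobian $J=\det\nabla_x\YY$ satisfies
\begin{equation}\label{J}
|\log J|\le\int_0^T\|\Div\uu^N\|_{L^\infty}\,dt\le C_N\int_0^T\|\uu\|_{L^2}\,dt .
\end{equation}
Let $g,h:[0,\infty)\to[0,\infty)$ be smooth, with $g(0)=h(0)=0$, $\supp g'$ compact in $(0,\infty)$ and $\supp h'$ compact in $[0,\infty)$. Set
\[
v=\frac1{\rho\circ\Phi},\qquad q=\alpha\,\frac J\rho\,g'(1/\rho)\,h(|\psi\circ\YY|^2).
\]
The function $G(z)=g(1/z)$ is constant near $0$ and near $\infty$. Since $g(v)=G(\rho\circ\Phi)$ and $q=-\alpha J\rho\,G'(\rho)h(|\psi\circ\YY|^2)$, both are defined on the vacuum set, and $|q|\le C\alpha J$. The regularized system is
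\begin{align}
&\rho_t+\Div(\rho\uu)=\ve\Delta\rho,\label{rrho}\\
&(\rho\uu)_t+\Div(\rho\uu\otimes\uu)+\nabla p_\delta(\rho)+\ve(\nabla\rho\cdot\nabla)\uu\label{ru}\\
&\hspace{45mm}=\Div\mathbb S(\uu)+\curl\HH\times\HH+\nabla q,\notag\\
&\HH_t-\curl(\uu\times\HH)=\nu\Delta\HH,\qquad\Div\HH=0,\label{rH}\\
&i\psi_t+\Delta_y\psi=|\psi|^2\psi+\alpha g(v)h'(|\psi|^2)\psi .\label{rpsi}
\end{align}
For both systems, $\uu,\HH,\psi$ vanish on $\partial\Omega$, and $(\rho,\rho\uu,\HH,\psi)=(\rho_0,\mm_0,\HH_0,\psi_0)$ at $t=0$. When $\ve>0$ we also require $\nabla\rho\cdot\mathbf n=0$ on $\partial\Omega$.

We write $L^pX$ for $L^p(0,T;X(\Omega))$, and $CX$, $C_wX$ for the strongly and weakly continuous functions from $[0,T]$ to $X(\Omega)$. Let $\mathcal V$ be the space of solenoidal fields in $H^1_0$, and $\mathcal H$ its closure in $L^2$. A \emph{weak solution} has
\[
\begin{gathered}
0\le\rho\in C_wL^\gamma,\qquad \uu\in L^2H^1_0,\qquad \rho\uu\in C_wL^{2\gamma/(\gamma+1)},\\
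\HH\in C_w\mathcal H\cap L^2\mathcal V,\qquad\psi\in CL^2\cap L^\infty H^1_0 ,
\end{gathered}
\]
takes the initial values, and satisfies the equations in the sense of distributions. Test functions for the continuity equation need not vanish on $\partial\Omega$. Test fields for the induction equation are solenoidal (see Remark~\ref{rem}). A weak solution of \eqref{limit} is \emph{renormalized} if
\begin{equation}\label{renorm}
B(\rho)_t+\Div(B(\rho)\uu)+(\rho B'(\rho)-B(\rho))\Div\uu=0
\end{equation}
for every $B\in C[0,\infty)\cap C^1(0,\infty)$ such that $B(0)=0$ and $zB'(z)-B(z)$ is bounded and tends to $0$ as $z\to0$.

With $\Pi(z)=\frac a{\gamma-1}z^\gamma+\frac\delta{\beta-1}z^\beta$, define
\begin{align*}
D(\uu)&=\int_\Omega\mu|\nabla\uu|^2+(\lambda+\mu)(\Div\uu)^2\ \ge\ \min\{\mu,\Lambda\}\|\nabla\uu\|_{L^2}^2,\\
\mathcal E(t)&=\int_\Omega\Big(\tfrac12\rho|\uu|^2+\Pi(\rho)+\tfrac12|\HH|^2\Big)(t)+\int_0^t\big(D(\uu)+\nu\|\nabla\HH\|_{L^2}^2\big),\\
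\mathcal W(t)&=\int_\Omega\Big(\tfrac12|\nabla_y\psi|^2+\tfrac14|\psi|^4\Big)(t).
\end{align*}
The values $\mathcal E(0)$ and $\mathcal W(0)$ are computed from the data, with $\rho|\uu|^2=|\mm_0|^2/\rho_0$. The following three statements are Theorems 1.1--1.3 of \cite{FMP}.

\begin{theorem}\label{T1}
Let $T,\delta>0$, $\beta>\max\{3,\gamma\}$ and $r=6/5$. Let $\rho_0\in C^2(\overline\Omega)$ be positive, $\mm_0\in L^2$, $\HH_0\in\mathcal H$ and $\psi_0\in H^1_0$. There are $A,\ve_0>0$, independent of $N$, with the following property. If $0<\ve\le\ve_0$ and $\ve^2/\alpha\ge e^{AC_N}$, then \eqref{rrho}--\eqref{rpsi} has a weak solution with
\[
\rho\in L^rW^{2,r}\cap L^{\beta+1}(Q),\qquad\rho_t\in L^r(Q).
\]
Its initial and boundary conditions hold in the sense of traces, and for a.e.\ $t$
\begin{equation}\label{energy}
\mathcal E(t)+\mathcal W(t)+\alpha\int_\Omega g(v)h(|\psi|^2)\,dy+\ve\int_0^t\!\!\int_\Omega\Pi''(\rho)|\nabla\rho|^2\le\mathcal E(0)+\mathcal W(0)+\ve^{1/2}.
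\end{equation}
\end{theorem}

In the next two theorems, a sequence of solutions is said to \emph{converge} if
\begin{equation}\label{conv}
\begin{aligned}
&\rho_n\to\rho\ \text{ in }C_wL^\gamma,&&\rho_n\uu_n\to\rho\uu\ \text{ in }C_wL^{2\gamma/(\gamma+1)},\\
&(\uu_n,\HH_n)\rightharpoonup(\uu,\HH)\ \text{ in }L^2H^1_0,&&\HH_n\to\HH\ \text{ in }L^2(Q)\text{ and in }C_wL^2,\\
&\psi_n\overset*\rightharpoonup\psi\ \text{ in }L^\infty H^1_0,&&\psi_n\to\psi\ \text{ in }CL^4 .
\end{aligned}
\end{equation}
Convergence in $C_wL^s$ implies weak-$*$ convergence in $L^\infty L^s$. The main result is the following.

\begin{theorem}\label{T2}
Fix $T,\delta,\beta$ and the data as in Theorem~\ref{T1}. Let $(\ve,\alpha,N)\to(0,0,\infty)$ along a sequence such that
\begin{equation}\label{rate}
(\ve^2/\alpha)^{1/C_N}\to\infty ,
\end{equation}
and let $(\rho_n,\uu_n,\HH_n,\psi_n)$ be any corresponding solutions with the properties listed in Theorem~\ref{T1}. Then a subsequence converges to a renormalized weak solution of \eqref{limit}, which satisfies $\mathcal E(t)+\mathcal W(t)\le\mathcal E(0)+\mathcal W(0)$ for a.e.\ $t$. Moreover,
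\[
\rho_n\to\rho\ \text{ in }CL^1,\ C_wL^\beta\text{ and }L^{\beta+1}_{loc}(Q),\qquad p_\delta(\rho_n)\to p_\delta(\rho)\ \text{ in }L^1_{loc}(Q).
\]
\end{theorem}

Under \eqref{rate}, Theorem~\ref{T1} supplies solutions on intervals whose lengths tend to infinity. A diagonal subsequence then gives a limit defined for all $t\ge0$.

\begin{theorem}\label{T3}
Let $0\le\rho_0\in L^\gamma$, $|\mm_0|^2/\rho_0\in L^1$, $\HH_0\in\mathcal H$ and $\psi_0\in H^1_0$. As $\delta\to0$, consider the solutions given by Theorem~\ref{T2} for data such that
\[
\begin{gathered}
(\rho_{0\delta},\mm_{0\delta},\HH_{0\delta},\psi_{0\delta})\to(\rho_0,\mm_0,\HH_0,\psi_0)\quad\text{in }L^\gamma\times L^1\times L^2\times H^1_0,\\
\delta\int_\Omega\rho_{0\delta}^\beta\to0,\qquad\limsup\int_\Omega\frac{|\mm_{0\delta}|^2}{\rho_{0\delta}}\le\int_\Omega\frac{|\mm_0|^2}{\rho_0}.
\end{gathered}
\]
Then a subsequence converges to a renormalized weak solution of \eqref{limit} with $\delta=0$, and the densities converge in $CL^1$. The limit satisfies $\mathcal E(t)\le\mathcal E(0)$ and $\mathcal W(t)=\mathcal W(0)$ for a.e.\ $t$.
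\end{theorem}

The approximate data chosen in \cite[Section 4]{FMP} satisfy these hypotheses.

\begin{remark}\label{rem}
The test fields for the induction equation are not specified in \cite{FMP}. Our limit passages preserve the equation for any test field for which the approximations satisfy it. For existence, however, the fields must be solenoidal, since otherwise the condition $\HH|_{\partial\Omega}=0$ overdetermines the problem. To see this, suppose that solutions as in Theorem~\ref{T2} existed with arbitrary test fields, and take the data $(1,0,\tau\HH_0,0)$. By the energy inequality and Jensen's inequality, $\uu$ and $\HH$ are $O(\tau)$ in $L^2H^1_0$. As $\tau\to0$, $\HH/\tau$ tends to a solenoidal solution of the Dirichlet heat equation. The heat semigroup would thus preserve $\mathcal H$ and, being self-adjoint, would commute with the projection onto $\mathcal H$. That projection would then preserve the first eigenspace. This is impossible, because no nonzero planar field $\eta_1\mathbf c$, with $\mathbf c$ constant, is solenoidal or a gradient.
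\end{remark}

Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{S2}, \ref{S3} and \ref{S4}, respectively. No result of \cite{FMP} or \cite{HW}, and no compactness theorem for compressible flow, is used. Below, $\iint$ denotes the integral over $Q$, and subsequences are not relabelled.

\section{Solving the regularized system}\label{S2}

We approximate $\uu$, $\HH$ and $\psi$ all in finite-dimensional spaces, and we cut off the factor $\alpha J$ at the level $\ve^2$. The energy estimate for the fluid then closes without any information on $\psi$, and it shows that the cutoff is never active.

\subsection{The Faedo-Galerkin approximations}

We begin with estimates for the density. They use maximal regularity for the Neumann heat equation \cite{DHP}: for $r=6/5$ and $0<\ve\le1$,
\begin{equation}\label{maxreg}
\|\rho_t\|_{L^r(Q)}+\ve\|\rho\|_{L^rW^{2,r}}\le C\big(\|\rho_0\|_{W^{2,r}}+\|\rho_t-\ve\Delta\rho\|_{L^r(Q)}\big).
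\end{equation}
No compatibility condition is needed, since $r<3$. The change of variable $t\mapsto\ve t$ shows that $C$ is independent of $\ve$.

\begin{lemma}\label{Ldens}
Let $0<\ve\le1$. Let $0\le\rho\in L^rW^{2,r}$, with $\rho_t\in L^r(Q)$, solve the Neumann problem for \eqref{rrho}, and assume that
\[
\|\rho\|_{L^\infty L^\beta}+\|\sqrt\rho\,\uu\|_{L^\infty L^2}+\|\uu\|_{L^2H^1_0}+\ve\iint\rho^{\beta-2}|\nabla\rho|^2\le M.
\]
If $B$ has bounded continuous first and second derivatives, or if $B(z)=z\log z$, then for $t_1\le t_2$
\begin{equation}\label{ent}
\int_\Omega B(\rho)\Big|_{t_1}^{t_2}+\ve\int_{t_1}^{t_2}\!\!\int_\Omega B''(\rho)|\nabla\rho|^2=\int_{t_1}^{t_2}\!\!\int_\Omega(B(\rho)-\rho B'(\rho))\Div\uu .
\end{equation}
Moreover, with $C$ independent of $\ve$,
\begin{equation}\label{densb}
\|\nabla\rho\|_{L^2(Q)}+\|\rho_t\|_{L^r(Q)}+\ve\|\rho\|_{L^rW^{2,r}}\le C\ve^{-1/2},\qquad\|\rho\|_{L^{2\beta}(Q)}\le C_\ve .
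\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{rrho} by $B'(\rho)$ and integrate by parts, which is legitimate because $W^{2,r}\subset H^1\cap L^\infty$. This gives \eqref{ent}. For $z\log z$, use functions $B_j$ with $B_j(1)=0$, $B_j'(1)=1$ and compactly supported $0\le B_j''\uparrow1/z$.

The case $B=z\log z$ gives $\ve\iint|\nabla\rho|^2/\rho\le C$. Since $1\le\rho^{-1}+\rho^{\beta-2}$, the bound for $\nabla\rho$ follows. Next,
\[
\int_\Omega|\sqrt\rho\,\uu|^3\le\|\sqrt\rho\,\uu\|_{L^2}\|\rho\|_{L^3}\|\uu\|_{L^{12}}^2,
\]
so $\sqrt\rho\,\uu$ is bounded in $L^3(Q)$. Hence $\Div(\rho\uu)=\rho\Div\uu+2\sqrt\rho\,\uu\cdot\nabla\sqrt\rho$ is $O(\ve^{-1/2})$ in $L^{6/5}(Q)$, and \eqref{maxreg} applies. Finally, $\rho^{\beta/2}\in L^\infty L^2\cap L^2H^1\subset L^4(Q)$.
\end{proof}

We also need the continuity of the change of coordinates.

\begin{lemma}\label{Lflow}
If $\ww_j\rightharpoonup\ww$ in $L^2(0,T;X_N)$, then the flows $\Phi_j$ and their inverses $\YY_j$ converge in $C([0,T];C^1(\overline\Omega))$ to those of $\ww$. If also $f_j\to f$ in $L^1(Q)$, then $f_j\circ\Phi_j\to f\circ\Phi$ and $f_j\circ\YY_j\to f\circ\YY$ in $L^1(Q)$.
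\end{lemma}

\begin{proof}
By Gronwall's inequality, $\Phi_j$ is bounded in $C^{1/2}([0,T];C^2(\overline\Omega))$, so it is precompact in $C([0,T];C^1(\overline\Omega))$. Write $\ww_j=\sum_{k\le N}\mathbf c_{jk}(t)\eta_k(x)$. In the integral equation for $\Phi_j$, the factors $\mathbf c_{jk}$ converge weakly and the factors $\eta_k\circ\Phi_j$ converge uniformly. Thus every limit point is the flow of $\ww$. By \eqref{J} the Jacobians are bounded above and below, so the inverses converge too. For the last claim, approximate $f$ by continuous functions.
\end{proof}

Fix $n\ge N$ and $\ve\le1$. Let $V_n$ be spanned by the first $n$ eigenfields of the Stokes operator on $\mathcal V$, and let $Z_n$ be the complex span of $\eta_1,\dots,\eta_n$. Given $\ww\in L^2(0,T;X_n)$, we solve the following problems in turn.
\begin{enumerate}
\item The Neumann problem \eqref{rrho} with velocity $\ww$. Since $\ww\in L^2(0,T;C^2(\overline\Omega))$, this linear problem has a unique solution $\rho\in L^2H^2$ with $\rho_t\in L^2(Q)$. By the maximum principle, $\|\log\rho\|_{L^\infty}\le\|\log\rho_0\|_{L^\infty}+\|\Div\ww\|_{L^1L^\infty}$.
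\item The equation for the flow of $P_N\ww$, which defines $\Phi,\YY,J$ and $v$.
\item The projection of \eqref{rH}, with velocity $\ww$, onto $V_n$, and the projection of \eqref{rpsi} onto $Z_n$, with projected data. These ordinary differential equations have global solutions $\HH$ and $\psi$, because the first is linear and the second conserves $\|\psi\|_{L^2}$.
\item The linear ordinary differential equation for $\uu(t)\in X_n$,
\begin{multline}\label{gal}
\int_\Omega\Big((\rho\uu)_t+\sum_k\partial_k(\rho w_k\uu)+\ve(\nabla\rho\cdot\nabla)\uu-\Div\mathbb S(\uu)\Big)\cdot\bvp\\
=\int_\Omega(p_\delta(\rho)-\tilde q)\Div\bvp+(\curl\HH\times\HH)\cdot\bvp\qquad(\bvp\in X_n),
\end{multline}
with $P_n(\rho_0\uu(0))=P_n\mm_0$. Here $\tilde q$ is $q$ with $\alpha J$ replaced by $\min\{\alpha J,\ve^2\}$, so that $|\tilde q|\le C\ve^2$.
\end{enumerate}
When $\ww$ stays in a bounded set, the mass matrix in \eqref{gal} is uniformly positive and the other coefficients are bounded in $L^2(0,T)$. So $\uu$ stays bounded in $H^1(0,T;X_n)$, and the map $\mathcal T:\ww\mapsto\uu$ is compact on $L^2(0,T;X_n)$. It is also continuous. Indeed, if $\ww_j\to\ww$, then these bounds and Lemma~\ref{Lflow} let us pass to the limit along subsequences in (1)--(4), and each limit problem has only one solution.

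Suppose that $\ww=\tau\mathcal T\ww$ with $0<\tau\le1$. Take $\bvp=\ww=\tau\uu$ in \eqref{gal}, test the equation for $\rho$ with $\Pi'(\rho)$, and test the equation for $\HH$ with $\HH$. The result is
\begin{multline}\label{enid}
\frac d{dt}\int_\Omega\Big(\frac\tau2\rho|\uu|^2+\Pi(\rho)+\frac12|\HH|^2\Big)+\tau D(\uu)+\nu\|\nabla\HH\|_{L^2}^2+\ve\int_\Omega\Pi''(\rho)|\nabla\rho|^2\\
=-\int_\Omega\tilde q\Div\ww\le C\ve^2\|\nabla\ww\|_{L^2}.
\end{multline}
We have $\tau D(\uu)\ge D(\ww)$, and the projected data have energy at most $\mathcal E(0)$. Hence $\|\ww\|_{L^2H^1_0}\le C$, with $C$ independent of $\tau,n,N,\ve$ and $\alpha$. By Schaefer's fixed point theorem, $\mathcal T$ has a fixed point $\uu=\ww$.

For this fixed point, \eqref{J} gives $J\le e^{AC_N}$ with $A$ independent of $n,N,\ve,\alpha$. This is the constant $A$ of Theorem~\ref{T1}. Under the hypothesis of that theorem we get $\alpha J\le\ve^2$, and so $\tilde q=q$. Also, \eqref{enid} gives
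\begin{equation}\label{enf}
\mathcal E_n(t)+\ve\int_0^t\!\!\int_\Omega\Pi''(\rho)|\nabla\rho|^2\le\mathcal E(0)+C\ve^2,
\end{equation}
where the index $n$ marks the energies of the approximation. In particular Lemma~\ref{Ldens} applies.

Now test the projected NLS equation with $\overline\psi_t$ and take real parts:
\[
\frac d{dt}\Big(\mathcal W_n+\frac\alpha2\int_\Omega g(v)h(|\psi|^2)\,dy\Big)=\frac12\int_\Omega\alpha J\,G'(\rho)\,(\rho_t+\uu^N\cdot\nabla\rho)\,h(|\psi\circ\YY|^2)\,dx .
\]
By \eqref{densb} and $\|\uu^N\|_{L^2}\le\|\uu\|_{L^2}$, the right side is $O(\ve^{3/2})$ in $L^1(0,T)$. Since $\alpha g(v)h(|\psi|^2)\le C\alpha\le C\ve^2$, we obtain
\begin{equation}\label{enw}
\mathcal W_n(t)\le\mathcal W_n(0)+C\ve^{3/2},\qquad\text{where }\mathcal W_n(0)\to\mathcal W(0).
\end{equation}

\subsection{Passing to the limit in the approximations}\label{SS22}

We first record the weak compactness argument that is common to all three limits in this paper.

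\begin{lemma}\label{Lweak}
Let $1<s<\infty$, and let $b_n\in C_wL^s$ be bounded. Assume that the functions $t\mapsto\int_\Omega b_n\varphi$ are equicontinuous for each $\varphi$ in a dense subset of $L^{s'}$. Then a subsequence converges to some $b$ in $C_wL^s$ and in $CH^{-1}$. If $w_n\rightharpoonup w$ in $L^2H^1_0$, then $\iint\zeta b_nw_n\to\iint\zeta bw$ for every $\zeta\in C^\infty(\overline Q)$.
\end{lemma}

\begin{proof}
Use the Arzel\`a--Ascoli theorem and the compactness of the embedding $L^s(\Omega)\subset H^{-1}(\Omega)$ in dimension two.
\end{proof}

Consider a sequence of solutions, or of Galerkin approximations, with convergent data, bounded energy and bounded $q_n$. Assume that $\ve(\nabla\rho_n\cdot\nabla)\uu_n$ is equi-integrable on $Q$. After testing with a fixed function of $x$, all the other terms in the equations, apart from the time derivatives, are bounded in $L^2(0,T)$. So Lemma~\ref{Lweak} applies to $\rho_n$, $\rho_n\uu_n$, $\HH_n$ and $\psi_n$. For $\HH_n$, solenoidal test fields suffice because $\HH_n(t)\in\mathcal H$.

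Apply the last statement of the lemma to the pairs $(\rho_n,\uu_n)$, $(\rho_n\uu_n,\uu_n)$ and $(\HH_n,\HH_n)$, and interpolate between $CH^{-1}$ and $L^\infty H^1_0$ for $\psi_n$. This gives \eqref{conv} along a subsequence, with convergence of $\rho_n$ in $C_wL^\beta$ when $\delta$ is fixed. It also gives the distributional convergence of
\[
\rho_n\uu_n\otimes\uu_n,\qquad\uu_n\times\HH_n,\qquad\curl\HH_n\times\HH_n,\qquad|\psi_n|^2\psi_n
\]
to the corresponding expressions in the limit functions. The initial values are preserved. So are upper bounds for $\mathcal E+\mathcal W$: after integration against a nonnegative function of $t$, the kinetic energy converges and the other terms are weakly lower semicontinuous. \emph{Thus in each limit only the pressure and the terms containing $\ve$ or $\alpha$ remain to be examined.}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $n\to\infty$ with the other parameters fixed. By \eqref{densb} and the Aubin--Lions lemma, $\rho_n\to\rho$ in $L^s(Q)$ for all $s<2\beta$. The limit satisfies \eqref{densb} and the Neumann condition. In particular $p_\delta(\rho_n)\to p_\delta(\rho)$ in $L^1(Q)$. Since $2\beta>6$,
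\[
\|\nabla(\rho_n-\rho)\|_{L^2(Q)}^2\le\|\rho_n-\rho\|_{L^6(Q)}\|\Delta(\rho_n-\rho)\|_{L^{6/5}(Q)}\to0 .
\]
Hence $(\nabla\rho_n\cdot\nabla)\uu_n\rightharpoonup(\nabla\rho\cdot\nabla)\uu$ in $L^1(Q)$, and the preceding discussion applies. By Lemma~\ref{Lflow}, $q_n\to q$ and $g(v_n)\to g(v)$ boundedly and in measure. The limit therefore solves \eqref{rrho}--\eqref{rpsi}, first for test functions in the Galerkin spaces and then, by density, for all of them. Finally, \eqref{enf}, \eqref{enw} and Fatou's lemma give \eqref{energy} with $C\ve^{3/2}$ in place of $\ve^{1/2}$. Choose $\ve_0\le1$ with $C\ve_0\le1$.
\end{proof}

\section{The limit of vanishing viscosity and interaction}\label{S3}

We prove \eqref{key}, deduce the strong convergence of the densities from it, and then complete the proof of Theorem~\ref{T2}. Fix a radial function $0\le\omega\in C_c^\infty(B_1(0))$ with integral one. Put $\omega_\ell(z)=\ell^{-2}\omega(z/\ell)$ and $b_\ell=\omega_\ell*b$. Convolutions are in space only, and functions are extended by zero outside $\Omega$.

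\subsection{An inequality for the effective viscous flux}

Since $\Div\mathbb S(\uu)=\Lambda\nabla\Div\uu-\mu\curl\curl\uu$, the momentum equation \eqref{ru} reads
\begin{equation}\label{mom}
(\rho\uu)_t+\Div(\rho\uu\otimes\uu)+\nabla F+\mu\curl\curl\uu=\mathbf f,
\end{equation}
where
\[
F=p_\delta(\rho)-q-\Lambda\Div\uu,\qquad\mathbf f=\curl\HH\times\HH-\ve(\nabla\rho\cdot\nabla)\uu .
\]
For Theorem~\ref{T2}, the next lemma is needed only with $b=\rho$, $\Gamma=0$, $s=2$ and $d=\beta$. The general form serves in Section~\ref{S4}.

\begin{lemma}\label{Lkey}
Let $1<s\le2<d<\infty$ and $\theta:=1-\frac1s-\frac1d>0$. Assume that \eqref{mom} and
\begin{equation}\label{beq}
b_t+\Div(b\uu)=\Gamma+\ve\Delta b,\qquad|\Gamma|\le b\,|\Div\uu|,\qquad b\ge0,\quad\ve\ge0,
\end{equation}
hold in $\mathcal D'(Q)$, and that
\[
\|\uu\|_{L^2H^1_0}+\|\rho\uu\|_{L^2L^s}+\|b\|_{L^\infty L^d}+\|F\|_{L^1(Q)}+\|\mathbf f\|_{L^1(Q)}\le M .
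\]
Assume also, with no bound on the norms, that $F\in L^c_{loc}(Q)$ and $b\in L^{c'}_{loc}(Q)$ for some $1<c<\infty$. Let $\zeta\in C_c^\infty(Q)$, and let $\ell\le1$ be smaller than the spatial distance from $\supp\zeta$ to $\partial\Omega$. Then
\begin{equation}\label{flux}
\Big|\iint\zeta F\,(b-b_\ell)\Big|\le C\big(\ell^{2\theta}+\|\ve\nabla b\|_{L^2L^{s'}}\big),
\end{equation}
where $C$ depends only on $M,\zeta,s,d,\mu$ and $Q$.
\end{lemma}

\begin{proof}
For $0<\sigma<\ell$, define
\[
K(z)=\int_\sigma^\ell z\,\omega_\tau(z)\,\frac{d\tau}\tau .
\]
This is a smooth radial vector field supported in $B_\ell(0)$. We have $\partial_\tau\omega_\tau=-\tau^{-1}\Div(z\omega_\tau)$, and only $\tau>|z|$ contributes to the integral. Therefore
\begin{equation}\label{K}
\Div K=\omega_\sigma-\omega_\ell,\qquad\curl K=0,\qquad|K(z)|\le\frac C{|z|},\qquad|\nabla K(z)|\le\frac C{|z|^2},
\end{equation}
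with $C$ independent of $\sigma$ and $\ell$.

Let $\bphi=K*b$. By \eqref{beq}, near $\supp\zeta$ this field is $H^1$ in time with values in smooth functions of $x$. So $\zeta\bphi$ is an admissible test function in \eqref{mom}. Since $\Div\bphi=b_\sigma-b_\ell$ and $\curl\bphi=0$, we get
\begin{equation}\label{test}
\iint\zeta F\,(b_\sigma-b_\ell)=-\iint\mathbf R\cdot\bphi-\iint\zeta\rho\uu\cdot(\partial_t+\uu\cdot\nabla)\bphi ,
\end{equation}
where
\[
\mathbf R=(\zeta_t+\uu\cdot\nabla\zeta)\rho\uu+F\nabla\zeta-\mu\curl\uu\times\nabla\zeta+\zeta\mathbf f .
\]
We have $\|\mathbf R\|_{L^1(Q)}\le C$ and $|\bphi|\le\|K\|_{L^{d'}}\|b\|_{L^d}\le C\ell^{1-2/d}\le C\ell^{2\theta}$. This bounds the first integral on the right.

For the second, \eqref{beq} and $\Delta K=\nabla\Div K$ give
\begin{multline}\label{mat}
(\partial_t+\uu\cdot\nabla)\bphi(x)=\int\Big(\big(\uu(x)-\uu(x-z)\big)\cdot\nabla\Big)K(z)\;b(x-z)\,dz\\
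+K*\Gamma(x)+\ve\nabla(b_\sigma-b_\ell)(x).
\end{multline}
We estimate the three terms in $L^{s'}$, on the spatial support of $\zeta$ and at a fixed time. Note that $1/s'=\theta+1/d$ and $\theta<1/2$. The inequality $\|w\|_{L^{1/\theta}}\le C\|w\|_{L^2}^{2\theta}\|\nabla w\|_{L^2}^{1-2\theta}$, applied to an increment of $\uu$, gives
\[
\|\uu-\uu(\cdot-z)\|_{L^{1/\theta}}\le C|z|^{2\theta}\|\nabla\uu\|_{L^2}.
\]
By the inequalities of Minkowski and H\"older, the first term in \eqref{mat} has norm at most
\[
C\|\nabla\uu\|_{L^2}\|b\|_{L^d}\int_{|z|<\ell}|z|^{2\theta-2}\,dz\le C\ell^{2\theta}\|\nabla\uu\|_{L^2}.
\]
By Young's inequality, the second has norm at most
\[
\|K\|_{L^{2/(1+2\theta)}}\|\Gamma\|_{L^{2d/(d+2)}}\le C\ell^{2\theta}\|\nabla\uu\|_{L^2}.
\]
The third has norm at most $2\|\ve\nabla b\|_{L^{s'}}$. Pairing with $\rho\uu\in L^2L^s$, we see that \eqref{test} is bounded by the right side of \eqref{flux}. Let $\sigma\to0$.
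\end{proof}

\begin{corollary}\label{Cor}
Consider a sequence that satisfies the hypotheses of Lemma~\ref{Lkey} with the same $M,s,d$, and such that $\ve_n\nabla b_n\to0$ in $L^2L^{s'}$. Let $\zeta\in C_c^\infty(Q)$.
\begin{enumerate}
\item[(a)] The integrals $\iint\zeta F_nb_n$ are bounded.
\item[(b)] If $b_n\to b$ in $C_wL^d$, and $\sup_n\iint|\zeta F_n|\,|b-b_\ell|\to0$ as $\ell\to0$, then
\[
\iint\zeta F_n(b_n-b)\to0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For fixed $\ell$ the functions $(b_n)_\ell$ are uniformly bounded, so \eqref{flux} gives (a). In (b) they converge to $b_\ell$ uniformly on $\supp\zeta$. Write
\[
b_n-b=\big(b_n-(b_n)_\ell\big)+\big((b_n)_\ell-b_\ell\big)+(b_\ell-b),
\]
apply \eqref{flux} to the first term, and let $n\to\infty$ and then $\ell\to0$.
\end{proof}

\subsection{Renormalization and strong convergence of the density}

We use the following standard lemma of DiPerna and Lions.

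\begin{lemma}\label{LDL}
Let $\uu\in L^2H^1_0$, $0\le b\in C_wL^2$ and $\Gamma\in L^1(Q)$ satisfy $b_t+\Div(b\uu)=\Gamma$ in $\mathcal D'((0,T)\times\R^2)$. Then $b\in CL^1$. For every $B\in C^1[0,\infty)$ with bounded derivative,
\begin{equation}\label{DL}
B(b)_t+\Div(B(b)\uu)=(B(b)-bB'(b))\Div\uu+B'(b)\Gamma
\end{equation}
in the same sense. In particular, $\frac d{dt}\int_\Omega B(b)$ is the integral of the right side.
\end{lemma}

\begin{proof}
By the Friedrichs commutator lemma \cite[Lemma II.1]{DL}, the functions $\Gamma^\sigma:=\partial_tb_\sigma+\Div(b_\sigma\uu)$ tend to $\Gamma$ in $L^1$ as $\sigma\to0$. Multiply by $B'(b_\sigma)$ and let $\sigma\to0$ to get \eqref{DL}. Also $\frac d{dt}\|b_\sigma-b_{\sigma'}\|_{L^1}\le\|\Gamma^\sigma-\Gamma^{\sigma'}\|_{L^1}$, so $b_\sigma$ is a Cauchy family in $CL^1$.
\end{proof}

Now take a sequence as in Theorem~\ref{T2}. By \eqref{energy} its energy is bounded. By \eqref{J}, \eqref{rate} and \eqref{densb},
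\[
\|q_n\|_{L^\infty}\le C\alpha e^{CC_N}\to0,\qquad\|\ve\nabla\rho_n\|_{L^2(Q)}+\|\ve(\nabla\rho_n\cdot\nabla)\uu_n\|_{L^1(Q)}\le C\ve^{1/2}.
\]
The coupling term in \eqref{rpsi} also tends to zero. By Section~\ref{SS22} we may assume \eqref{conv}, with $\rho_n\to\rho$ in $C_wL^\beta$. Every term in the equations, except possibly the pressure, converges to the corresponding term in \eqref{limit}.

In particular, Lemma~\ref{LDL} applies to $\rho$ with $\Gamma=0$. Using the functions $B_j$ from the proof of Lemma~\ref{Ldens}, we obtain
\[
\iint\rho\Div\uu=\int_\Omega\rho_0\log\rho_0-\int_\Omega(\rho\log\rho)(T).
\]
By \eqref{ent}, the same relation holds for $(\rho_n,\uu_n)$ with $\le$ in place of equality. Since $\rho_n(T)\rightharpoonup\rho(T)$ and $z\log z$ is convex, subtraction gives
\begin{equation}\label{sign}
\limsup_{n\to\infty}\iint(\rho_n-\rho)\Div\uu_n\le0 .
\end{equation}

We apply Corollary~\ref{Cor} with $b_n=\rho_n$, $s=2$ and $d=\beta$. The hypotheses hold because $\rho_n\uu_n$ is bounded in $L^2(Q)$, $F_n$ and $\mathbf f_n$ are bounded in $L^1(Q)$, and each $\rho_n$ lies in $L^{\beta+1}(Q)$. Part (a) shows that $p_\delta(\rho_n)\rho_n$ is bounded in $L^1_{loc}(Q)$. Hence $\rho_n$ is bounded in $L^{\beta+1}_{loc}$, $\rho\in L^{\beta+1}_{loc}$, and $F_n$ is bounded in $L^{1+1/\beta}_{loc}$. So part (b) applies. Since $q_n\to0$ uniformly and $\iint\zeta p_\delta(\rho)(\rho_n-\rho)\to0$, it gives
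\[
\iint\zeta\big(p_\delta(\rho_n)-p_\delta(\rho)\big)(\rho_n-\rho)-\Lambda\iint\zeta(\rho_n-\rho)\Div\uu_n\to0 .
\]
Take $0\le\zeta\le1$, equal to one on a compact set $O\subset Q$. The first integral is at least $\delta\iint_O|\rho_n-\rho|^{\beta+1}$. Using \eqref{sign} and H\"older's inequality for the second, we find
\[
\delta\limsup_{n\to\infty}\iint_O|\rho_n-\rho|^{\beta+1}\le C\|1-\zeta\|_{L^{2\beta/(\beta-2)}(Q)} .
\]
Letting $\zeta\uparrow1$, we conclude that
\begin{equation}\label{strong}
\rho_n\to\rho\quad\text{in }L^{\beta+1}_{loc}(Q).
\end{equation}

\subsection{End of the proof}

It remains to make the convergence uniform in time.

\begin{lemma}\label{Lunif}
Let $0\le\rho_n\to\rho$ in $C_wL^\gamma$ and in $L^1(Q)$, with $\rho\in CL^1$ and $\rho_n(0)\to\rho(0)$ in $L^1$. Assume that, for $B(z)=1/(1+z)$,
\begin{equation}\label{oneside}
\int_\Omega B(\rho_n(t))\le\int_\Omega B(\rho_n(t'))+C(t-t')^{1/2}\qquad(0\le t'\le t\le T).
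\end{equation}
Then $\rho_n\to\rho$ in $CL^1$.
\end{lemma}

\begin{proof}
It suffices to show that, for any subsequence and any $t_n\to t$, the functions $z_n=\rho_n(t_n)$ tend to $z=\rho(t)$ in $L^1$ along a further subsequence. We may assume that $\rho_n(t')\to\rho(t')$ in $L^1$ for a.e.\ $t'$. Apply \eqref{oneside} between such a time $t'<t$ and $t_n$, and let $n\to\infty$ and then $t'\uparrow t$. If $t=0$, take $t'=0$ instead. We get $\limsup\int_\Omega B(z_n)\le\int_\Omega B(z)$. Since $z_n\rightharpoonup z$ in $L^\gamma$,
\[
\int_\Omega\frac{(z_n-z)^2}{(1+z_n)(1+z)^2}=\int_\Omega B(z_n)-B(z)-B'(z)(z_n-z)\to0 .
\]
Thus $z_n\to z$ in measure, and hence in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{strong}, $p_\delta(\rho_n)\to p_\delta(\rho)$ in $L^1_{loc}(Q)$, so the limit solves \eqref{limit}. The energy inequality follows from \eqref{energy} and Section~\ref{SS22}. Identity \eqref{ent} implies \eqref{oneside}, so $\rho_n\to\rho$ in $CL^1$.

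Finally, let $B$ be as in \eqref{renorm}. Then $(B/z)'=O(z^{-2})$, so $B/z$ and $B'$ are bounded on $[1,\infty)$. Lemma~\ref{LDL} therefore applies to $B(\cdot+\tau)$ for $\tau>0$. As $\tau\to0$, we have $\tau B'(z+\tau)\to0$ boundedly for $z\ge0$, and \eqref{renorm} follows by dominated convergence.
\end{proof}

\section{Removing the artificial pressure}\label{S4}

In \cite{FMP} this limit is referred to \cite{HW}. We prove it from Corollary~\ref{Cor}. Truncating the density and measuring its oscillation in $L^{\gamma+1}$ are ideas of Feireisl \cite{Fe01}. The domination of the truncation error by the centered oscillation also appears in the work of Yu \cite{Yu}. Those arguments first show that the weak limit is renormalized. Here the error is absorbed directly, and that step is not needed.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\delta_n\to0$. The energy is bounded, so by Section~\ref{SS22} we may assume \eqref{conv}. Fix $1<s<\min\{\gamma,2\}$ and $s'<d<\infty$. Then $\rho_n\uu_n$ is bounded in $L^2L^s$. Equation \eqref{mom} holds with $\ve=0$ and $q=0$, and each $F_n$ lies in $L^{1+1/\beta}_{loc}(Q)$.

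\emph{Step 1: the pressure.} By Lemma~\ref{LDL}, the function $\log(1+\rho_n)$ satisfies \eqref{beq}, and it is bounded in $L^\infty L^d$. By Corollary~\ref{Cor}(a), $p_{\delta_n}(\rho_n)\log(1+\rho_n)$ is bounded in $L^1_{loc}(Q)$. Splitting into the sets $\{\rho_n\le L\}$ and $\{\rho_n>L\}$, with $L$ large, we see that $\rho_n^\gamma$ and $F_n$ are locally equi-integrable, and that $\delta_n\rho_n^\beta\to0$ in $L^1_{loc}(Q)$.

\emph{Step 2: the flux.} Fix an integer $k\ge2$ and put $b_n=\min\{\rho_n,k\}$. In Lemma~\ref{LDL}, approximate $\min\{z,k\}$ by concave $C^1$ functions that equal $z$ on $[0,k]$. This gives
\[
\partial_tb_n+\Div(b_n\uu_n)=\Gamma_n:=k\,\mathbf 1_{\{\rho_n>k\}}\Div\uu_n .
\]
By Lemma~\ref{Lweak} and a diagonal argument, we may assume for every $k$ that $b_n\to b$ in $C_wL^d$ and $\Gamma_n\rightharpoonup\Gamma$ in $L^2(Q)$. Then $0\le b\le k$ and $b_t+\Div(b\uu)=\Gamma$. Set
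\[
W_n=(b_n^\gamma-b^\gamma)(b_n-b),\qquad D_k=\limsup_{n\to\infty}\iint W_n<\infty .
\]
Corollary~\ref{Cor}(b) applies, because $F_n$ is locally equi-integrable and $b_\ell\to b$ boundedly and in measure. Moreover, $(\rho_n^\gamma-b_n^\gamma)(b_n-b)\ge0$ and $\iint\zeta b^\gamma(b_n-b)\to0$. Letting $\zeta\uparrow1$ after $n\to\infty$, we obtain
\begin{equation}\label{Dk}
aD_k\le\Lambda\limsup_{n\to\infty}\iint(b_n-b)\Div\uu_n .
\end{equation}

\emph{Step 3: the entropy.} Let $B(z)=(z+1/k)\log(z+1/k)$ on $[0,k]$. On this interval $B(z)-zB'(z)=-z+O(k^{-1}\log k)$. Apply Lemma~\ref{LDL} to $b_n$ and to $b$, integrate over $Q$ and subtract. We have $b_n(0)\to b(0)$ strongly, $b_n(T)\rightharpoonup b(T)$, and $B'(b_n)\Gamma_n=B'(k)\Gamma_n$. Since $B$ is convex,
\[
\limsup_{n\to\infty}\iint(b_n-b)\Div\uu_n\le\lim_{n\to\infty}\iint\big(B'(k)-B'(b)\big)\Gamma_n+\frac{C\log k}k ,
\]
with $C$ independent of $k$. Since $B'$ is increasing and concave,
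\[
0\le B'(k)-B'(b)\le(1-b/k)\log(1+k^2).
\]
On $\{\rho_n>k\}$ we have $W_n\ge k^{\gamma-1}(k-b)^2$. Therefore
\[
\big|\big(B'(k)-B'(b)\big)\Gamma_n\big|\le k^{(1-\gamma)/2}\log(1+k^2)\,W_n^{1/2}\,|\Div\uu_n| .
\]
Inserting this in \eqref{Dk} gives $D_k\le C\big(k^{(1-\gamma)/2}D_k^{1/2}+k^{-1}\big)\log k$. Hence $D_k\to0$ as $k\to\infty$.

\emph{Step 4: conclusion.} We have $W_n\ge|b_n-b|^{\gamma+1}$. Also, $\rho_n-b_n$ and $\rho-b$ are $O(k^{1-\gamma})$ in $L^1(\Omega)$, uniformly in $n$ and $t$. It follows that $\rho_n\to\rho$ in $L^1(Q)$. It also follows that $\rho\in CL^1$, because $b\in CL^1$ for each $k$. Lemma~\ref{LDL} gives \eqref{oneside}, so $\rho_n\to\rho$ in $CL^1$ by Lemma~\ref{Lunif}. By Step 1, $p_{\delta_n}(\rho_n)\to a\rho^\gamma$ in $L^1_{loc}(Q)$. Thus the limit solves \eqref{limit} with $\delta=0$, and \eqref{renorm} passes to the limit by the strong convergence of $\rho_n$.

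By Section~\ref{SS22}, $\mathcal E(t)+\mathcal W(t)\le\mathcal E(0)+\mathcal W(0)$ for a.e.\ $t$. On a planar domain, solutions of the cubic NLS equation in $L^\infty H^1_0$ are determined by their initial data and conserve $\mathcal W$; see \cite{Vl} and \cite[Section 3.6]{Ca}. So $\mathcal W(t)=\mathcal W(0)$, and $\mathcal E(t)\le\mathcal E(0)$ follows.
\end{proof}

\end{document}
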